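\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bone}{\mathbf 1}
\newcommand{\RA}{\Rightarrow}
\newcommand{\ep}{\epsilon}

\title[Limit theorems for non-Markovian epidemics]
{A Short Proof of the Functional Limit Theorems for Non-Markovian Epidemic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional law of large numbers (FLLN) and the
functional central limit theorem (FCLT) of Pang and Pardoux for SIR, SIS, SEIR
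and SIRS epidemics whose latent, infectious and immune periods have arbitrary
distributions. When infections are generated by thinning a Poisson random
measure, the rejected points are conditionally Poisson given the epidemic. The
noise created by the infections is therefore a difference of two Poisson noises,
and Doob's inequality applies to each. This one estimate replaces all tightness
arguments for the interacting system. The four models are treated together, the
convergence holds in the uniform norm, and the initial fluctuations need not have
any moments.
\end{abstract}

\maketitle

\section{Introduction}

For Markovian epidemic models, the large population limit and its Gaussian
fluctuations follow from martingale estimates and Gronwall's inequality
\cite{BP,EK}. Pang and Pardoux \cite{PP} obtained both limits when the time spent
in each compartment has an arbitrary distribution. The limits then solve Volterra
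equations. The main obstacle is that the number of recoveries, centered by the
convolution of the infection rate with the law of the infectious period, is not a
martingale. It is therefore harder to bound uniformly in time.

In this paper we remove that obstacle by looking at the infections that do
\emph{not} occur. Generate the epidemic from a Poisson random measure (PRM) by
accepting the points that lie below the graph of the random infection rate $r^n$.
If $g\ge r^n$ is deterministic, then
\[
 \{\text{accepted points}\}
 =\{\text{points below }g\}\setminus\{\text{points between }r^n\text{ and }g\}.
\]
The first set on the right is Poisson. The second is Poisson conditionally on the
epidemic, because rejected points have no effect on it. Each remains Poisson when
its points are delayed by independent periods of any law, so Doob's inequality
applies to each. Taking $g$ constant gives the FLLN. Taking $g$ slightly above
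the limiting rate shows that $r^n$ can be replaced by that limit, and the FCLT
then follows from Donsker's theorem. The proof uses no stochastic integration, no
estimates on increments and no Skorohod time changes.

We prove the FLLN and the FCLT of \cite{PP} for all four models, with no
restriction on the distributions. Discontinuous initial laws and dependent
successive periods are allowed. We also drop the second moment assumption on the
initial condition, strengthen the topology from $J_1$ to uniform, and obtain an
explicit error bound \eqref{eq-rate} in the FLLN. A few details of the SEIR and
SIRS statements in \cite{PP} need correction; they are listed in
Section~\ref{sec-corrections}.

\subsection{Literature review}
Wang \cite{Wang75,Wang77} proved an FLLN and an FCLT for SIR-type models, the
latter under a $C^1$ condition on the law of the infectious period. Reinert
\cite{Reinert} proved a law of large numbers by Stein's method. The closest work
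is \cite{PP}, which is reviewed in \cite{FPP}. Its proof has three main
estimates: a bound on oscillations over a time grid for the FLLN, a second moment
bound for the supremum of the fluctuations, and a tightness argument for the
error made in replacing the infection rate by its limit. These are carried out
for the SIR model and then adapted to the SEIR model. Proposition~\ref{prop-key}
below replaces all of them. Later work treats the richer models with varying
infectivity \cite{PP2} and waning immunity \cite{ZN}. The proof in \cite{PP2}
uses a three-point moment criterion and assumes H\"older continuity of the
relevant distribution functions.

Several of our ingredients are borrowed. The PRM representation, the comparison
with a process of deterministic rate, and the use of the
Dvoretzky--Kiefer--Wolfowitz inequality for the initial individuals all appear in
\cite{PP}. That a Poisson stream remains Poisson after independent delays is
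classical \cite{Kingman,Mirasol}. The conditional Poisson property of the
rejected points is an instance of the Markov property at stopping sets
\cite{Rozanov,Zuyev}, and it is used for simulation by Rao and Teh \cite{RT}. We
prove the case that we need. Our contribution is to use this property to obtain
the maximal inequality. We are not aware of an earlier proof of these limit
theorems along such lines.

\subsection{Organization of the paper}
Section~\ref{sec-SIR} states the results for the SIR and SIS models, and
Section~\ref{sec-SEIR} those for the SEIR and SIRS models.
Section~\ref{sec-rep} puts the four models in a common form and proves the
maximal inequality. The FLLN is proved in Section~\ref{sec-FLLN} and the FCLT in
Section~\ref{sec-FCLT}. The Appendix contains an elementary lemma on Volterra
equations and the comparison with the statements in \cite{PP}.

\subsection{Notation}\label{sec-notation}
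Fix $T>0$. We write $|\cdot|$ for the $\ell^1$ norm on $\RR^d$, and $D^d$ for the
space of c\`adl\`ag functions $[0,T]\to\RR^d$ with the norm
$\|x\|=\sup_{t\le T}|x(t)|$. Set $D=D^1$, $F^c=1-F$ and
$(k*x)(t)=\int_0^tk(t-s)x(s)\,ds$. For a quantity $X^n$ with fluid limit
$\bar X$, let $\bar X^n=X^n/n$ and $\hat X^n=\sqrt n(\bar X^n-\bar X)$. Symbols
such as $I^n(0)$, $\bar I(0)$ and $\hat I(0)$ denote the initial data, before any
transition at time $0$. A white noise with control measure $\nu$ is a centered
Gaussian family with $\E[W(A)W(A')]=\nu(A\cap A')$.

The symbol $\RA$ denotes weak convergence for the norm $\|\cdot\|$, defined with
outer expectations as in \cite{VW}. It implies weak convergence in the Skorohod
$J_1$ topology, since every $J_1$-continuous functional is norm continuous. We
use the following classical facts.

\begin{itemize}
\item[(T1)] Restrictions, measurable images and independent sums of finite PRMs
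are PRMs. Given the sum of two i.i.d.\ finite PRMs with diffuse mean measure, its
atoms belong to the first one independently with probability $1/2$
\cite[Chapters 2 and 5]{Kingman}.

\item[(T2)] If $\Pi$ is a Poisson process with continuous mean function $m$, then
$\E\|\Pi-m\|^2\le4m(T)$, by Doob's inequality. If $\Pi$ has unit rate, then
$n^{-1/2}(\Pi(n\,\cdot)-n\,\cdot)$ converges weakly to Brownian motion, for the
uniform norm on any compact interval \cite[Sections 14 and 15]{Bill}.

\item[(T3)] If the $\zeta_j$ are i.i.d.\ with an arbitrary c.d.f.\ $L$, then
$\beta_m=m^{-1/2}\sum_{j\le m}(\bone(\zeta_j\le\cdot)-L)\RA\beta\circ L$, where
$\beta$ is a Brownian bridge \cite[Theorem 19.3]{vdV}. Also
$\P(\|\beta_m\|>x)\le2e^{-2x^2}$ \cite{Massart}, so that $\E\|\beta_m\|^2\le1$.

\item[(T4)] If finitely many sequences of processes each converge weakly to a
tight limit, and their joint finite dimensional distributions converge, then they
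converge jointly \cite[Lemmas 1.3.8 and 1.4.3, Theorem 1.5.4]{VW}. Weak
convergence is preserved by continuous maps, and by perturbations whose norm
tends to $0$ in probability \cite[Theorem 1.3.6, Lemma 1.10.2]{VW}.
\end{itemize}

\section{SIR and SIS models with general infectious periods}\label{sec-SIR}

\subsection{SIR model}
Of $n$ individuals, $I^n(0)$ are initially infectious and the others are
susceptible. The remaining infectious periods $\eta_j^0$ of the former are
i.i.d.\ with c.d.f.\ $F_0$. New infections are counted by
\begin{equation}\label{eq-A}
 A^n(t)=A_*\Big(n\lambda\int_0^t\bar S^n(s)\bar I^n(s)\,ds\Big),
\end{equation}
where $\lambda>0$ and $A_*$ is a unit rate Poisson process. The $i$-th infection
occurs at time $\tau_i^n$ and lasts $\eta_i$, where the $\eta_i$ are i.i.d.\ with
c.d.f.\ $F$. The inputs $I^n(0)$, $(\eta_j^0)$, $(\eta_i)$ and $A_*$ are
independent. Thus $S^n=n-I^n(0)-A^n$,
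\begin{equation}\label{eq-In}
 I^n(t)=\sum_{j=1}^{I^n(0)}\bone(\eta_j^0>t)
       +\sum_{i=1}^{A^n(t)}\bone(\tau_i^n+\eta_i>t),
\end{equation}
and $R^n=n-S^n-I^n$. In all four models we abbreviate
\[
 r=\lambda\bar S\bar I,\qquad \hat r=\lambda(\hat S\bar I+\bar S\hat I).
\]

\begin{assumption}\label{as-1}
$\bar I^n(0)$ converges in probability to a constant $\bar I(0)\in(0,1)$.
\end{assumption}

\begin{theorem}\label{thm-SIR-LLN}
Under Assumption~\ref{as-1},
$(\bar S^n,\bar I^n,\bar R^n)\to(\bar S,\bar I,\bar R)$ uniformly in probability,
where the limit is the unique solution in $D^3$ of
\[
 \bar S=1-\bar I(0)-1*r,\qquad
 \bar I=\bar I(0)F_0^c+F^c*r,\qquad
 \bar R=\bar I(0)F_0+F*r.
\]
The function $\bar S$ is continuous, and so are $\bar I$ and $\bar R$ if $F_0$ is.
\end{theorem}

\begin{assumption}\label{as-2}
Assumption~\ref{as-1} holds, and $\hat I^n(0)\RA\hat I(0)$ in $\RR$.
\end{assumption}

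Let $\hat R_0=-\hat I_0$ be a centered Gaussian process with covariance
$\bar I(0)(F_0(t\wedge t')-F_0(t)F_0(t'))$. Let $W_F$ be a white noise whose
control measure is the image of $r(s)\,ds\,F(d\eta)$ under
$(s,\eta)\mapsto(s,s+\eta)$. Take $\hat I(0)$, $\hat R_0$ and $W_F$ independent,
and set
\[
 \hat M_A(t)=W_F([0,t]\times\RR_+),\quad
 \hat I_1(t)=W_F([0,t]\times(t,\infty)),\quad
 \hat R_1(t)=W_F([0,t]^2).
\]

\begin{theorem}\label{thm-SIR-CLT}
Under Assumption~\ref{as-2},
$(\hat S^n,\hat I^n,\hat R^n)\RA(\hat S,\hat I,\hat R)$, where the limit is the
unique solution in $D^3$ of
\begin{align*}
 \hat S&=-\hat I(0)-1*\hat r-\hat M_A,\\
 \hat I&=\hat I(0)F_0^c+F^c*\hat r+\hat I_0+\hat I_1,\\
 \hat R&=\hat I(0)F_0+F*\hat r+\hat R_0+\hat R_1.
\end{align*}
The processes $\hat M_A,\hat I_1,\hat R_1,\hat S$ have continuous versions. If
$F_0$ is continuous, so do all the others. The limit is Gaussian if $\hat I(0)$ is.
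\end{theorem}

\subsection{SIS model}
Here recovery returns an individual to the susceptible class. Equations
\eqref{eq-A} and \eqref{eq-In} hold with $S^n=n-I^n$.

\begin{theorem}\label{thm-SIS}
In the SIS model, the assertions of Theorems~\ref{thm-SIR-LLN}
and~\ref{thm-SIR-CLT} about $\bar I$ and $\hat I$ hold under the same
assumptions, with $r=\lambda(1-\bar I)\bar I$ and
$\hat r=\lambda(1-2\bar I)\hat I$.
\end{theorem}

\section{SEIR and SIRS models with general periods}\label{sec-SEIR}

\subsection{SEIR model}
Infections again follow \eqref{eq-A}. The individual infected at $\tau_i^n$ is
exposed until $\tau_i^n+\xi_i$, infectious until $\tau_i^n+\xi_i+\eta_i$, and
recovered afterwards. The pairs $(\xi_i,\eta_i)$ are i.i.d.\ with an arbitrary
law $H$ on $\RR_+^2$. Initially $E^n(0)$ individuals are exposed; their pairs
(remaining exposed period, infectious period) are i.i.d.\ with an arbitrary law
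$H_0$. A further $I^n(0)$ are infectious, with i.i.d.\ remaining periods
$\eta_j^0$ of c.d.f.\ $F_0$. Everyone else is susceptible. The three sequences,
the pair $(E^n(0),I^n(0))$ and $A_*$ are independent.

Let $G$ and $\Phi$ be the c.d.f.'s of $\xi$ and $\xi+\eta$ under $H$, and let
$\Psi=G-\Phi$. Define $G_0,\Phi_0,\Psi_0$ from $H_0$ in the same way.

\begin{assumption}\label{as-3}
$(\bar E^n(0),\bar I^n(0))$ converges in probability to a pair
$(\bar E(0),\bar I(0))$ of positive constants with sum less than $1$.
\end{assumption}

\begin{theorem}\label{thm-SEIR-LLN}
Under Assumption~\ref{as-3},
$(\bar S^n,\bar E^n,\bar I^n,\bar R^n)\to(\bar S,\bar E,\bar I,\bar R)$ uniformly
in probability, where the limit is the unique solution in $D^4$ of
\begin{align*}
 \bar S&=1-\bar E(0)-\bar I(0)-1*r,&
 \bar E&=\bar E(0)G_0^c+G^c*r,\\
 \bar I&=\bar I(0)F_0^c+\bar E(0)\Psi_0+\Psi*r,&
 \bar R&=\bar I(0)F_0+\bar E(0)\Phi_0+\Phi*r.
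\end{align*}
The function $\bar S$ is continuous, and so are the others if $G_0,\Phi_0,F_0$ are.
\end{theorem}

\begin{assumption}\label{as-4}
Assumption~\ref{as-3} holds, and
$(\hat E^n(0),\hat I^n(0))\RA(\hat E(0),\hat I(0))$ in $\RR^2$.
\end{assumption}

Let $(\hat I_{0,1},\hat R_{0,1})$ have the law of $(\hat I_0,\hat R_0)$ above. Let
$(\hat E_0,\hat I_{0,2},\hat R_{0,2})$ be a centered Gaussian process whose
covariance is $\bar E(0)$ times that of
\[
 t\mapsto\big(\bone(t<\xi),\ \bone(\xi\le t<\xi+\eta),\ \bone(\xi+\eta\le t)\big),
 \qquad(\xi,\eta)\sim H_0 .
\]
Let $W_H$ be a white noise whose control measure is the image of
$r(s)\,ds\,H(d\xi,d\eta)$ under $(s,\xi,\eta)\mapsto(s,s+\xi,s+\xi+\eta)$. Take
these three objects and $(\hat E(0),\hat I(0))$ independent, and set
\begin{align*}
 \hat M_A(t)&=W_H([0,t]\times\RR_+^2),&
 \hat E_1(t)&=W_H([0,t]\times(t,\infty)\times\RR_+),\\
 \hat I_1(t)&=W_H([0,t]^2\times(t,\infty)),&
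 \hat R_1(t)&=W_H([0,t]^3).
\end{align*}

\begin{theorem}\label{thm-SEIR-CLT}
Under Assumption~\ref{as-4},
$(\hat S^n,\hat E^n,\hat I^n,\hat R^n)\RA(\hat S,\hat E,\hat I,\hat R)$, where the
limit is the unique solution in $D^4$ of
\begin{align*}
 \hat S&=-\hat E(0)-\hat I(0)-1*\hat r-\hat M_A,\\
 \hat E&=\hat E(0)G_0^c+G^c*\hat r+\hat E_0+\hat E_1,\\
 \hat I&=\hat I(0)F_0^c+\hat E(0)\Psi_0+\Psi*\hat r
          +\hat I_{0,1}+\hat I_{0,2}+\hat I_1,\\
 \hat R&=\hat I(0)F_0+\hat E(0)\Phi_0+\Phi*\hat r
          +\hat R_{0,1}+\hat R_{0,2}+\hat R_1.
\end{align*}
The processes $\hat M_A,\hat E_1,\hat I_1,\hat R_1,\hat S$ have continuous
versions. If $G_0,\Phi_0,F_0$ are continuous, so do all the others. The limit is
Gaussian if $(\hat E(0),\hat I(0))$ is.
\end{theorem}

\subsection{SIRS model}
Now $\xi$ is the infectious period and $\eta$ is a period of immunity, after
which the individual is susceptible again. The compartments $(I,R)$ take the
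roles of $(E,I)$ above. Infections follow \eqref{eq-A} with $S^n=n-I^n-R^n$.

\begin{theorem}\label{thm-SIRS}
In the SIRS model, the assumptions and assertions of
Theorems~\ref{thm-SEIR-LLN} and~\ref{thm-SEIR-CLT} about $(E,I)$ carry over to
$(I,R)$, with $r=\lambda(1-\bar I-\bar R)\bar I$ and
$\hat r=\lambda\big((1-2\bar I-\bar R)\hat I-\bar I\hat R\big)$.
\end{theorem}

\section{A common Poisson representation}\label{sec-rep}

\subsection{The four models in vector form}
Let $X^n(t)\in\RR^d$ list the compartment sizes, let $e_S,e_I,\dots$ be the
coordinate vectors, and put $f(x)=\lambda x_Sx_I$. An infected individual with
mark $z=(\xi,\eta)$ spends time $\xi$ in a compartment $a$, then time $\eta$ in
$b$, and then moves to $c$. We regard the initial individuals as infected at time
$0$. They form two groups, of sizes $N_1^n$ and $N_2^n$, whose marks $z_j^1$ and
$z_j^2$ have laws $H_1=H_0$ and $H_2=\delta_0\otimes F_0$:
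\[
\begin{array}{l|cccc}
 &(a,b,c)&\text{law of new marks}&N_1^n&N_2^n\\\hline
 \text{SIR}&(I,I,R)&H=\delta_0\otimes F&0&I^n(0)\\
 \text{SIS}&(I,I,S)&H=\delta_0\otimes F&0&I^n(0)\\
 \text{SEIR}&(E,I,R)&H&E^n(0)&I^n(0)\\
 \text{SIRS}&(I,R,S)&H&I^n(0)&R^n(0)
\end{array}
\]
In the first two rows we take $H_1=H_2$. The assumptions say that
$\bar N^n\to p=(p_1,p_2)$ in probability and, for the FCLT, that
$\hat N^n=\sqrt n(\bar N^n-p)\RA\hat N$.

Define the delays $(\sigma_0,\sigma_1,\sigma_2)(z)=(0,\xi,\xi+\eta)$, the jumps
$(v_0,v_1,v_2)=(e_a-e_S,\,e_b-e_a,\,e_c-e_b)$, and
\[
 h(t,z)=\sum_{k=0}^2v_k\bone(\sigma_k(z)\le t),\quad
 K(t)=\int h(t,z)H(dz),\quad K_l(t)=\int h(t,z)H_l(dz).
\]
Then $e_S+h(t,z)$ is the coordinate vector of the compartment occupied at time
$t$ after infection. In particular $|h|,|K|,|K_l|\le2$. Also $\sum_k|v_k|\le6$.
In every model,
\begin{equation}\label{eq-X}
 X^n(t)=ne_S+\sum_{l=1}^2\sum_{j\le N_l^n}h(t,z_j^l)
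        +\sum_{i:\,\tau_i^n\le t}h(t-\tau_i^n,z_i).
\end{equation}
The limit equations in Sections~\ref{sec-SIR} and~\ref{sec-SEIR} are the
coordinates of
\begin{align}
 \bar X&=y+K*f(\bar X),& y&=e_S+\sum_lp_lK_l,\label{eq-fluid}\\
 \hat X&=Z+K*\big(\nabla f(\bar X)\cdot\hat X\big),&
 Z&=\sum_l\big(\hat N_lK_l+U_l\big)+Y.\label{eq-linear}
\end{align}
Here $U_l$ is centered Gaussian, with $p_l$ times the covariance of $h(\cdot,z)$
under $H_l$. Further,
\[
 Y(t)=\sum_kv_kW\{(s,z):s+\sigma_k(z)\le t\},
\]
where $W$ is a white noise with control measure $r(s)\,ds\,H(dz)$, and
$\hat N,U_1,U_2,W$ are independent. For example, in the SEIR model
\begin{gather*}
 K=(-1,G^c,\Psi,\Phi),\quad K_1=(-1,G_0^c,\Psi_0,\Phi_0),\quad
 K_2=(-1,0,F_0^c,F_0),\\
 U_1=(0,\hat E_0,\hat I_{0,2},\hat R_{0,2}),\quad
 U_2=(0,0,\hat I_{0,1},\hat R_{0,1}),\quad
 Y=(-\hat M_A,\hat E_1,\hat I_1,\hat R_1).
\end{gather*}
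The coordinates of $h$ sum to zero. So in the SIS and SIRS models the
$S$-coordinates of \eqref{eq-fluid} and \eqref{eq-linear} amount to the balance
equations, which give the stated forms of $r$ and $\hat r$.

\subsection{Construction by thinning}
Let $\mathcal J$ denote the initial data $(N^n,(z_j^1),(z_j^2))$. Let $Q$ be a
PRM on $(0,T]\times(0,\lambda]\times\RR_+^2$ with mean measure
$n\,ds\,du\,H(dz)$, independent of $\mathcal J$. It has finitely many atoms, at
distinct times. Examine them in order of time, and \emph{accept} $(s,u,z)$ as an
infection at time $s$ with mark $z$ if
\[
 u\le r^n(s-),\qquad\text{where } r^n=f(\bar X^n).
\]
The value $r^n(s-)$ is computed from \eqref{eq-X} using the atoms accepted before
$s$. Acceptance requires $S^n(s-)\ge1$. Hence $\bar X^n$ stays in the simplex
$\Delta=\{x\ge0:|x|=1\}$, and $r^n$ belongs to the set $D_\lambda$ of functions
in $D$ with values in $[0,\lambda]$.

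This construction gives the same law as \eqref{eq-A}. Indeed, condition on
$\mathcal J$ and on the first $i$ infection times and marks, and let $\rho$ be
the rate computed from these alone. In both constructions, the next infection
comes after $t$ with probability $\exp(-n\int_{\tau_i^n}^t\rho(s)\,ds)$, and its
mark is an independent draw from $H$. The theorems concern only the law of $X^n$,
so we work with $Q$ from now on.

Let $L_k$ be the c.d.f.\ of $\sigma_k$ under $H$, so that $K=\sum_kv_kL_k$. For
$g\in D_\lambda$, define pathwise
\[
 Y_k^n[g](t)=\frac{Q\{(s,u,z):u\le g(s-),\ s+\sigma_k(z)\le t\}
                   -n(L_k*g)(t)}{\sqrt n},\qquad
 Y^n[g]=\sum_kv_kY_k^n[g].
\]
For an integer $m\ge0$, put
$U_l^n[m]=n^{-1/2}\sum_{j\le m}(h(\cdot,z_j^l)-K_l)$. Centering each sum in
\eqref{eq-X} gives the exact identity
\begin{equation}\label{eq-exact}
 \bar X^n=y+\frac{Z^n}{\sqrt n}+K*f(\bar X^n),\qquad
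 Z^n=\sum_l\big(\hat N_l^nK_l+U_l^n[N_l^n]\big)+Y^n[r^n].
\end{equation}
Applying (T3) to each of the three indicators in $h$, we get
\begin{equation}\label{eq-U}
 \E\|U_l^n[m]-U_l^n[m']\|\le6\sqrt{|m-m'|/n}.
\end{equation}
The only term of $Z^n$ that involves the interaction is $Y^n[r^n]$.

\subsection{The maximal inequality}

\begin{lemma}\label{lem-det}
If $g_1,g_2\in D_\lambda$ are deterministic and $0\le g_2-g_1\le\ep$, then
\[
 \E\|Y^n[g_2]-Y^n[g_1]\|\le12\sqrt{\ep T}.
\]
\end{lemma}

\begin{proof}
Restrict $Q$ to $\{g_1(s-)<u\le g_2(s-)\}$ and map each atom to $s+\sigma_k(z)$.
By (T1) the result is a Poisson process. Its mean function $nL_k*(g_2-g_1)$ is
continuous and at most $n\ep T$ on $[0,T]$. By (T2),
$\E\|Y_k^n[g_2]-Y_k^n[g_1]\|\le2\sqrt{\ep T}$. Multiply by $|v_k|$ and sum over $k$.
\end{proof}

Let $B=\{(s,u,z):u>r^n(s-)\}$ be the random rejection region. Let $Q'$ be a copy
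of $Q$ that is independent of $(\mathcal J,Q)$.

\begin{lemma}\label{lem-swap}
The pairs $(r^n,Q|_B)$ and $(r^n,Q'|_B)$ have the same law.
\end{lemma}

\begin{proof}
Set $Q''=Q|_{B^c}+Q'|_B$. Condition on $\mathcal J$ and on $Q+Q'$, and list the
atoms $x_1,\dots,x_m$ of $Q+Q'$ in order of time. Let $\gamma_j$ and $\gamma_j''$
be the indicators that $x_j$ is an atom of $Q$ and of $Q''$, respectively. By
(T1), $\gamma$ is uniform on $\{0,1\}^m$. We have
\[
 \gamma_j''=\gamma_j\ \text{ if }x_j\notin B,\qquad
 \gamma_j''=1-\gamma_j\ \text{ if }x_j\in B,
\]
and whether $x_j\in B$ is determined by $\gamma_1,\dots,\gamma_{j-1}$. So
$\gamma$ can be recovered from $\gamma''$ one coordinate at a time. The map
$\gamma\mapsto\gamma''$ is therefore a bijection of $\{0,1\}^m$, and $\gamma''$
is uniform too. Hence $(\mathcal J,Q'')$ has the law of $(\mathcal J,Q)$.

Next, thinning $Q''$ accepts the same atoms as thinning $Q$. Indeed, if the two
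runs have accepted the same atoms before $x_j$, they use the same threshold at
$x_j$. If $x_j\in B$, neither accepts it. Otherwise each accepts it exactly when
$\gamma_j=1$.

Consider the map that takes initial data and a point measure to the resulting
rate and rejected atoms. It sends $(\mathcal J,Q)$ to $(r^n,Q|_B)$, and
$(\mathcal J,Q'')$ to $(r^n,Q'|_B)$. The two images thus have the same law.
\end{proof}

\begin{prop}\label{prop-key}
For every deterministic $g\in D_\lambda$ and every $\ep>0$,
\[
 \E\Big[\|Y^n[g]-Y^n[r^n]\|\,\bone\big(0\le g-r^n\le\ep\text{ on }[0,T]\big)\Big]
 \le12\sqrt{\ep T}.
\]
\end{prop}

\begin{proof}
When $r^n\le g$, the difference $Y^n[g]-Y^n[r^n]$ involves only atoms in $B$. So
the variable inside the expectation is a function of $(r^n,Q|_B)$. By
Lemma~\ref{lem-swap}, we may replace $Q|_B$ by $Q'|_B$ while keeping $r^n$. Since
$Q'$ is independent of $r^n$, Lemma~\ref{lem-det} applies conditionally on $r^n$.
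\end{proof}

\section{Proof of the FLLN}\label{sec-FLLN}

Take $g\equiv\lambda$ and $\ep=\lambda$ in Proposition~\ref{prop-key}, so that
the indicator equals $1$. Together with Lemma~\ref{lem-det} and $Y^n[0]=0$, this
gives
\[
 \E\|Y^n[r^n]\|\le\E\|Y^n[\lambda]\|+\E\|Y^n[\lambda]-Y^n[r^n]\|
 \le24\sqrt{\lambda T}.
\]
Conditioning on $N^n$ in \eqref{eq-U} gives $\E\|U_l^n[N_l^n]\|\le6$. Hence
\begin{equation}\label{eq-Z}
 \|Z^n\|\le2|\hat N^n|+V^n,\qquad\text{with }\E V^n\le12+24\sqrt{\lambda T}.
\end{equation}

Let $\tilde f(x)=\lambda\pi(x_S)\pi(x_I)$, where $\pi$ is the projection of $\RR$
onto $[0,1]$. This function is $\lambda$-Lipschitz and equals $f$ on $\Delta$. By
Lemma~\ref{lem-Volterra}, the equation $\bar X=y+K*\tilde f(\bar X)$ has a unique
solution. Comparing it with \eqref{eq-exact}, the same lemma gives
\begin{equation}\label{eq-Gronwall}
 \|\bar X^n-\bar X\|\le e^{2\lambda T}n^{-1/2}\|Z^n\|.
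\end{equation}
Therefore
\begin{equation}\label{eq-rate}
 \E\|\bar X^n-\bar X\|\le e^{2\lambda T}
 \Big(2\,\E|\bar N^n-p|+\frac{12+24\sqrt{\lambda T}}{\sqrt n}\Big),
\end{equation}
which tends to $0$ by bounded convergence.

Since $\Delta$ is closed, $\bar X$ takes values in $\Delta$, so it solves
\eqref{eq-fluid} and $r=f(\bar X)\in D_\lambda$. Any two solutions of
\eqref{eq-fluid} in $D^d$ are bounded. They thus solve the same equation with $f$
truncated outside a large cube, and coincide by Lemma~\ref{lem-Volterra}.

Finally, $\bar X-y$ is continuous by that lemma. The c.d.f.'s of
$\sigma_0,\sigma_1,\sigma_2$ are $1,G_0,\Phi_0$ under $H_1$ and $1,1,F_0$ under
$H_2$, so $y$ is continuous when these are. In the SIR and SEIR models only $v_0$
has a nonzero $S$-coordinate, so $y_S$ is constant. This proves the FLLN for all
four models. \qed

\section{Proof of the FCLT}\label{sec-FCLT}

The FCLT assumption makes $\hat N^n$ bounded in probability. By \eqref{eq-Z} and
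\eqref{eq-Gronwall}, the same is true of $\|\hat X^n\|$.

\medskip
\noindent\emph{Step 1: the rate and the initial group sizes may be replaced by
their limits.}
Fix $\ep>0$. Put $g=(r+\ep)\wedge\lambda$ and $\Omega_n=\{\|r^n-r\|\le\ep\}$. By
the FLLN, $\P(\Omega_n)\to1$. We have $0\le g-r\le\ep$, and on $\Omega_n$ also
$0\le g-r^n\le2\ep$. Comparing both $Y^n[r^n]$ and $Y^n[r]$ with $Y^n[g]$, by
Proposition~\ref{prop-key} and Lemma~\ref{lem-det}, we get
\[
 \E\big[\|Y^n[r^n]-Y^n[r]\|\,\bone_{\Omega_n}\big]
 \le12\sqrt{2\ep T}+12\sqrt{\ep T}.
\]
As $\ep$ is arbitrary, $\|Y^n[r^n]-Y^n[r]\|\to0$ in probability. Next put
$m_l^n=\lfloor np_l\rfloor$. Conditioning on $N^n$ in \eqref{eq-U},
\[
 \E\|U_l^n[N_l^n]-U_l^n[m_l^n]\|\le6\,\E\sqrt{|N_l^n-m_l^n|/n}\longrightarrow0.
\]
Hence $\|Z^n-Z_*^n\|\to0$ in probability, where
\[
 Z_*^n=\sum_l\hat N_l^nK_l+U_1^n[m_1^n]+U_2^n[m_2^n]+Y^n[r].
\]

\medskip
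\noindent\emph{Step 2: $Z_*^n\RA Z$.}
The four terms of $Z_*^n$ are independent, and none involves the epidemic. The
first converges by assumption. Each $U_l^n[m_l^n]$ is a linear combination of
three empirical processes, which converge by (T3). The process $Y^n[r]$ is a
linear combination of the three processes $Y_k^n[r]$. As in
Lemma~\ref{lem-det}, $Y_k^n[r]$ has the law of
$n^{-1/2}(\Pi(n\,\cdot)-n\,\cdot)\circ(L_k*r)$, with $\Pi$ a unit rate Poisson
process. By (T2), it converges to a Brownian motion composed with the continuous
function $L_k*r$. All these limits are tight.

By (T4), it remains to identify the joint finite dimensional limits. The
empirical processes in group $l$ are normalized sums of $m_l^n$ i.i.d.\ terms, so
the multivariate CLT gives the law of $U_l$. By (T1), $Q$ is distributed as a sum
of $n$ i.i.d.\ PRMs with mean measure $ds\,du\,H(dz)$. So $(Y_k^n[r])_{k=0,1,2}$
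is also a normalized sum of i.i.d.\ centered terms, with
\[
 \E\big[Y_k^n[r](t)\,Y_{k'}^n[r](t')\big]
 =\int_0^T\!\!\int\bone\big(s+\sigma_k(z)\le t,\ s+\sigma_{k'}(z)\le t'\big)
   H(dz)\,r(s)\,ds.
\]
This is the covariance of the white noise terms that define $Y$, and the
multivariate CLT applies again. Thus $Z_*^n\RA Z$. By Step 1, $Z^n\RA Z$.

\medskip
\noindent\emph{Step 3: linearization.}
Subtract \eqref{eq-fluid} from \eqref{eq-exact} and multiply by $\sqrt n$. Since
$f$ is quadratic,
\[
 \hat X^n=Z^n+\Theta^n+K*\big(\nabla f(\bar X)\cdot\hat X^n\big),\qquad
 \Theta^n=\frac{\lambda}{\sqrt n}\,K*(\hat S^n\hat I^n).
\]
Here $\|\Theta^n\|\le2\lambda Tn^{-1/2}\|\hat X^n\|^2\to0$ in probability. By
Lemma~\ref{lem-Volterra}, equation \eqref{eq-linear} has a unique solution
$\hat X=\Gamma Z$, and $\Gamma$ is continuous on $D^d$. Therefore, by (T4),
\[
 \hat X^n=\Gamma(Z^n+\Theta^n)\RA\Gamma Z=\hat X.
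\]

If $\hat N$ is Gaussian, then so is $Z$, and so is $\hat X$ by
Lemma~\ref{lem-Volterra}. That lemma also shows that $\hat X-Z$ is continuous,
and $Y$ is continuous by Step 2. The process $U_l$ is a linear combination of
Brownian bridges composed with the c.d.f.'s of the $\sigma_k$ under $H_l$. So the
remaining continuity assertions follow as at the end of Section~\ref{sec-FLLN}.
This proves the FCLT for all four models. \qed

\section{Appendix}

\subsection{Volterra equations with a bounded kernel}

\begin{lemma}\label{lem-Volterra}
Let $K:[0,T]\to\RR^d$ be measurable with $|K|\le2$. Let
$\phi:[0,T]\times\RR^d\to\RR$ be measurable, with $\phi(\cdot,0)$ bounded and
$\phi(s,\cdot)$ $\kappa$-Lipschitz for every $s$. For each $w\in D^d$, the equation
\[
 x(t)=w(t)+\int_0^tK(t-s)\phi(s,x(s))\,ds
\]
has a unique solution $x=\Gamma w$ in $D^d$. The function $\Gamma w-w$ is
continuous, and
\[
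 \|\Gamma w-\Gamma w'\|\le e^{2\kappa T}\|w-w'\|.
\]
If each $\phi(s,\cdot)$ is linear and $w$ is a Gaussian process with paths in
$D^d$, then $\Gamma w$ is Gaussian.
\end{lemma}

\begin{proof}
For bounded $x$, the integral is continuous in $t$, because translation is
continuous in $L^1$. So the right side maps $D^d$ to itself. It is a
$\frac12$-contraction for the complete norm $\sup_te^{-4\kappa t}|x(t)|$, which
gives existence and uniqueness. The Lipschitz bound is Gronwall's inequality.

For the last assertion, let $\mathcal H$ be the closure in probability of the
linear span of the constants and the coordinates of all $w(t)$. Its elements are
jointly Gaussian. Suppose that $x$ is a c\`adl\`ag process whose coordinates at
all times lie in $\mathcal H$. Replace $x(s)$ by
$x(T\wedge\lceil ms\rceil/m)$ in the integral and let $m\to\infty$. By dominated
convergence, the coordinates of the integral lie in $\mathcal H$. The same then
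holds for all Picard iterates started from $w$, and for their limit $\Gamma w$.
\end{proof}

\subsection{Comparison with the statements in \cite{PP}}\label{sec-corrections}
Our SIR and SIS limits are exactly those of \cite{PP}. For the other two models,
our statements correct the arXiv text of \cite{PP} in four places.

\begin{enumerate}
\item In the SEIR model, the equation for $\hat S$ there omits $-\hat E(0)$, and
the equation for $\hat R$ has $\hat E(0)\Phi$ in place of $\hat E(0)\Phi_0$. The
terms given here are needed for $\hat S+\hat E+\hat I+\hat R=0$.

\item The covariances of the initial SEIR noises are listed there entry by entry,
and some entries disagree with the empirical processes of which these noises are
the limits. For instance, $\hat R_{0,1}=-\hat I_{0,1}$, so these two are not
independent. Also, in the covariance of $\hat I_{0,2}$, the term
$\Psi_0(t\wedge t')$ should be $H_0(\xi\le t\wedge t',\ \xi+\eta>t\vee t')$.

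\item In the SIRS model, $I$ and $R$ are interchanged there in the expression for
the linearized rate $\hat r$.

\item Path continuity is asserted there when $G_0$ and $F_0$ are continuous. For
dependent periods one also needs $\Phi_0$ to be continuous. For example, if $\xi$
is uniform on $[0,1]$ and $\eta=1-\xi$ under $H_0$, then $\bar R$ jumps at $t=1$
in the SEIR model. The extra condition is automatic if $G_0$ is continuous and
$H_0$ is a product measure, or if the conditional laws of $\eta$ given $\xi$
under $H_0$ have no atoms.
\end{enumerate}

\end{document}
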